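\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Eliashberg equation at infinite coupling]{Classification of solutions of the Eliashberg equation at infinite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all even solutions of the zero temperature Eliashberg gap equation in the strong coupling limit (the $\gamma$-model with $\gamma=2$). No conditions at zero or at infinity are imposed. Up to a constant phase, the solutions form a single continuous family $\Delta_\sigma$, $0\le\sigma\le1$, which joins the normal state to the unique positive solution. Every intermediate member of this family changes sign infinitely many times near zero frequency. This proves the existence of the continuum of solutions predicted by Wu, Zhang, Abanov and Chubukov and shows that there are no other solutions. We also obtain a first integral of the equation and two exact sum rules.
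\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
At zero temperature and infinite coupling, the gap function $\Delta$ of a superconductor is determined by the nonlinear singular integral equation
\begin{equation}
\Delta(\omega)=\frac{g^2}{2}\int_{-\infty}^\infty
\frac{\Delta(\omega')-\Delta(\omega)\,\omega'/\omega}{\sqrt{\omega'^2+|\Delta(\omega')|^2}}\,
\frac{d\omega'}{(\omega-\omega')^2},\qquad \omega\ne0 .
\label{eq:E}\end{equation}
Here $g>0$, and the integral is a principal value at $\omega'=\omega$. By a \emph{solution} we mean an even complex-valued function $\Delta\in C^2(\R\setminus\{0\})$ satisfying \eqref{eq:E}. Nothing is assumed about its behavior at zero or at infinity. The solution $\Delta=0$ is called the normal state.

The Eliashberg equation \cite{El} for phonons of frequency $\Omega$ has the kernel $((\omega-\omega')^2+\Omega^2)^{-1}$, and \eqref{eq:E} is its limit as the coupling constant $g^2/\Omega^2$ tends to infinity. The study of this limit goes back to \cite{AD}, and the positive solution of \eqref{eq:E} was investigated in \cite{MC,Co}. The kernels $|\omega-\omega'|^{-\gamma}$ define the $\gamma$-model of pairing at a quantum critical point; see \cite{AC} and the survey \cite{AC2}.

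For $\gamma<2$, the $\gamma$-model is expected to have an infinite discrete set of solutions. Wu, Zhang, Abanov and Chubukov \cite{WZAC} predicted that at $\gamma=2$ this set turns into a continuum extending from infinitesimally small solutions to the positive one. Their theory of the pseudogap at strong coupling is built on this prediction. The arguments of \cite{WZAC,ZWAC} rest on formal expansions in the amplitude of $\Delta$ and on numerical calculations. The rigorous results known to us concern other questions. Bounds on the critical temperature were obtained in \cite{KAY}, the minimizer of the free energy for $\gamma>3$ was studied in \cite{YKA}, and the uniqueness of the positive solution at non-zero temperature was proved in \cite{Re}.

\medskip

{\bf 1.2.}
We prove that the continuum exists and that it exhausts all solutions. Every solution of \eqref{eq:E} turns out to be real up to a constant phase. For a real solution, define the number $\sigma$ by
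\begin{equation}
\int_0^\infty \omega\arctan\frac{\Delta(\omega)}{\omega}\,d\omega=\frac{\pi g^2}{2}\,\sigma .
\label{eq:S1}\end{equation}
This integral converges, $\sigma$ belongs to $[-1,1]$, and each $\sigma\in[-1,1]$ corresponds to exactly one real solution $\Delta_\sigma$. This solution depends continuously on $\sigma$ and satisfies a second sum rule
\begin{equation}
\int_0^\infty \omega\Big(1-\frac{\omega}{\sqrt{\omega^2+\Delta_\sigma(\omega)^2}}\Big)d\omega=\frac{g^2}{4}\,\sigma^2 .
\label{eq:S2}\end{equation}
The function $\Delta_1$ is smooth and positive on the whole line. If $0<|\sigma|<1$, then $\Delta_\sigma(\omega)=O(\omega)$ as $\omega\to0$, and $\Delta_\sigma$ changes sign infinitely many times. Thus the set of all solutions is a closed disc, with the normal state at its center and the functions $e^{i\chi}\Delta_1$ on its boundary. These results are collected in Theorem~\ref{main}. We do not discuss the condensation energy or the physical conclusions drawn in \cite{WZAC}.

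Our starting point is the spin representation of Yuzbashyan and Altshuler \cite{YA}. It turns \eqref{eq:E} into the equation of half-harmonic maps into a sphere, with an external field that is linear in $\omega$. This field can be absorbed in the harmonic extension. Therefore the Hopf differential, a standard tool for half-harmonic maps (see, e.g., \cite{MS}), remains available. It is an explicit rational function with one free coefficient. Its factorization reduces \eqref{eq:E} to a first order equation resembling that of capillary waves \cite{Cr}.

Uniqueness is proved by following nodal lines of a harmonic function constructed from two solutions. In its linear form, this argument is related to the study of Jacobi fields in \cite{KKR}. Existence is deduced from Borsuk's theorem. We apply it to an equation with an additional source, which the first integral then forces to vanish.

\medskip

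{\bf 1.3.}
We write $z=x+iy$ and $\R_*=\R\setminus\{0\}$. The open upper half-plane, the open first quadrant and the positive imaginary half-axis are denoted by $\C_+$, $Q$ and $I$. For $\eta\ge0$, put
\[
J_\eta(x)=\frac1{\pi(x^2+\eta^2)},\qquad
(\Lambda_\eta f)(x)=\int_{-\infty}^\infty J_\eta(x-t)\big(f(x)-f(t)\big)dt .
\]
For $\Lambda=\Lambda_0$, the integral is a principal value. The Poisson integral of a bounded function $f$ is $(\cP f)(z)=(\cP_yf)(x)=y(J_y*f)(x)$. Its derivatives of order $j$ are $O(y^{-j})$, and $\eta\Lambda_\eta f=f-\cP_\eta f$. If $f$ is of class $C^2$ on an open interval, then $\nabla\cP f$ is locally H\"older continuous up to this interval with every exponent less than $1$, and $\partial_y\cP f=-\Lambda f$ there. The value of a constant $C$ may change from line to line.

The first integral is derived in Section~2. Uniqueness and existence are proved in Sections~3 and 4. In Section~5 we study the solutions near zero and state the final result.

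\section{The gap equation and harmonic maps}

{\bf 2.1.}
A simultaneous dilation of $\omega$ and $\Delta$ allows us to suppose that $g^2=2/\pi$. We write $x$ instead of $\omega$ and introduce the unit vector
\[
u=(c,v)=\frac{(x,\Delta)}{\sqrt{x^2+|\Delta|^2}}\in\R\times\C=\R^3 .
\]
After multiplication by $c(x)$, equation \eqref{eq:E} reads $xv=v\Lambda c-c\Lambda v$. With $\mu=(x-\Lambda c)/c$, this is the case $\eta=\kappa=0$ of the equation
\begin{equation}
\Lambda_\eta u+\mu u=h,\qquad h(x)=(x,\kappa x^{-2}).
\label{eq:U}\end{equation}
The parameters $\eta\ge0$ and $\kappa\in[-1,1]$ will be needed in Section~4.

\begin{definition}
A solution of \eqref{eq:U} is a continuous unit vector field $u=(c,v)$ on $\R_*$ satisfying \eqref{eq:U} with some real function $\mu$, such that $v$ is even, $c$ is odd and $c>0$ on $\R_+$. For $\eta=0$, we require that $u\in C^2(\R_*)$. A solution is called real if $v$ is real.
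\end{definition}

Taking the scalar product of \eqref{eq:U} with $u$, we find that
\begin{equation}
\mu=h\cdot u-E_\eta,\qquad E_\eta(x)=\frac12\int_{-\infty}^\infty J_\eta(x-t)|u(x)-u(t)|^2dt .
\label{eq:mu}\end{equation}
In particular, $\mu$ is even and $\mu\le h\cdot u$. A bound from below follows from the positivity of $c$.

\begin{lemma}\label{pic}
For every solution of \eqref{eq:U} and every real $\varphi\in C_0^\infty(\R_+)$,
\begin{equation}
-\int_0^\infty\mu\varphi^2dx\le
\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty\frac{(\varphi(x)-\varphi(t))^2}{(x-t)^2}\,dxdt+\frac2\pi\int_0^\infty\frac{\varphi^2}{x}\,dx .
\label{eq:pic}\end{equation}
The integral of $E_\eta$ over a compact subinterval of $\R_+$ is bounded by a constant depending on this subinterval only.
\end{lemma}

\begin{proof}
We have $-\mu\le c^{-1}\Lambda_\eta c$ on $\R_+$. Let $\eta>0$. Since $c$ is odd,
\[
(\Lambda_\eta c)(x)=\int_0^\infty\big(J_\eta(x-t)-J_\eta(x+t)\big)\big(c(x)-c(t)\big)dt+2c(x)\int_0^\infty J_\eta(x+t)dt .
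\]
The first kernel is symmetric and lies between $0$ and $J_0(x-t)$. The last integral does not exceed $(\pi x)^{-1}$. We multiply by $\varphi^2/c$, integrate, symmetrize and use that
\[
\big(c(x)-c(t)\big)\Big(\frac{\varphi(x)^2}{c(x)}-\frac{\varphi(t)^2}{c(t)}\Big)\le(\varphi(x)-\varphi(t))^2 .
\]
This bounds $\int\varphi^2c^{-1}\Lambda_\eta c\,dx$ by the right-hand side of \eqref{eq:pic}. The equation was not used in this bound, so for $c\in C^2(\R_*)$ it extends to $\eta=0$ by passing to the limit. The assertion about $E_\eta$ follows from \eqref{eq:mu} and \eqref{eq:pic}.
\end{proof}

Note that the right-hand side of \eqref{eq:pic} does not change if $\varphi(x)$ is replaced by $\varphi(x/R)$.

\medskip

{\bf 2.2.}
Let $\eta=0$. We associate with a solution $u$ the harmonic vector function
\begin{equation}
W=(X,V),\qquad X=\cP c+xy,\qquad V=\cP v+\kappa y|z|^{-2}.
\label{eq:W}\end{equation}
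Then $W=u$ and $W_y=h-\Lambda u=\mu u$ on $\R_*$. The function $X$ is odd and $V$ is even in $x$. Since the Poisson integral of an odd function that is non-negative on $\R_+$ is non-negative in $Q$, we have
\begin{equation}
X(z)\ge xy>0,\qquad z\in Q .
\label{eq:Xpos}\end{equation}
On the imaginary axis,
\begin{equation}
X_x(iy)=y+\frac{4y}\pi\int_0^\infty\frac{t\,c(t)\,dt}{(t^2+y^2)^2}=y+\frac2{\pi y}-k(y),
\label{eq:Xx}\end{equation}
where
\[
k(y)=\frac{4y}\pi\int_0^\infty\frac{t(1-c(t))}{(t^2+y^2)^2}\,dt .
\]
The Hopf differential
\[
P=|W_y|^2-|W_x|^2+2i\,W_x\cdot W_y
\]
is holomorphic in $\C_+$, because it is the sum of $(f_y+if_x)^2$ over the three real components $f$ of $W$. It is real on both axes:
\begin{equation}
P(x)=\mu(x)^2-|u'(x)|^2,\qquad P(iy)=|V_y(iy)|^2-X_x(iy)^2 .
\label{eq:Pax}\end{equation}

\begin{theorem}\label{hopf}
For every solution of \eqref{eq:U} with $\eta=0$, we have
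\begin{equation}
P(z)=z^2-\frac4\pi+\frac B{z^2}+\frac{\kappa^2}{z^4},
\label{eq:P}\end{equation}
where
\begin{equation}
B=X_x(i)^2-|V_y(i)|^2-1-4/\pi+\kappa^2 .
\label{eq:B}\end{equation}
If $\kappa\ne0$, then $B\le0$.
\end{theorem}

\begin{proof}
By the reflection principle, $P$ extends to an even holomorphic function in $\C\setminus\{0\}$. It satisfies $|P|\le C(|z|+|y|^{-1}+|z|^{-2})^2$. Averaging the subharmonic function $|P|^{1/4}$ over the disc with center $z$ and radius $|z|/2$, we obtain $|P|\le C(|z|^2+|z|^{-4})$. Next, $X_x(iy)=y+O(y^{-1})$ and $V_y(iy)=-\kappa y^{-2}+O(y^{-1})$ for all $y>0$. Hence \eqref{eq:Pax} shows that
\[
P=z^2+A+Bz^{-2}+\kappa^2z^{-4}
\]
with real $A$ and $B$.

For large $x$, we have $\mu^2\ge P\ge x^2/4$, so the continuous function $\mu$ has a constant sign there. The inequality $\mu\le-x/2$ would contradict \eqref{eq:pic} for $\varphi(x/R)$ as $R\to\infty$. Therefore
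\begin{equation}
\sqrt{P(x)}\le\mu(x)\le xc(x)+|\kappa|x^{-2}
\label{eq:large}\end{equation}
for large $x$. It follows that $c\to1$ and $v\to0$ as $x\to+\infty$, whence $yk(y)\to0$ and $yV_y(iy)\to0$ as $y\to\infty$. Now \eqref{eq:Xx} and \eqref{eq:Pax} give $A=-4/\pi$. Setting $z=i$, we get \eqref{eq:B}.

Let $\kappa\ne0$. Then $\mu^2\ge P\ge\kappa^2x^{-4}/4$ for small $x>0$. Using \eqref{eq:pic} for $\varphi(x/R)$ with $R\to0$, we see that $\mu>0$ for such $x$. Thus $P\le\mu^2\le|h|^2=x^2+\kappa^2x^{-4}$, that is, $B\le4x^2/\pi$ for all small $x$.
\end{proof}

{\bf 2.3.}
From here to the end of Section~3 we suppose that $\eta=\kappa=0$.

\begin{lemma}\label{inf}
As $x\to+\infty$,
\begin{equation}
\mu(x)=x+O(x^{-1}),\qquad u'(x)=O(1),\qquad v(x)=O(x^{-5/2}).
\label{eq:inf}\end{equation}
Moreover,
\begin{equation}
B=\frac4{\pi^2}-\frac8\pi\int_0^\infty x(1-c(x))\,dx .
\label{eq:Bm}\end{equation}
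\end{lemma}

\begin{proof}
The first two relations follow from \eqref{eq:large} and \eqref{eq:Pax}. The function $f_0=(1+x^2)^{-5/4}$ satisfies $\Lambda f_0=O(x^{-2})$. Hence $\mu>0$ and $(\Lambda+\mu)f_0>0$ outside some interval $[-R,R]$. Choose $C$ so that $Cf_0\ge1$ on this interval, and let $f$ be one of the functions $\pm\Re v$, $\pm\Im v$. The difference $f-Cf_0$ tends to zero at infinity. If it took a positive value, it would have a positive maximum at a point with $|x|>R$, and there $(\Lambda+\mu)(f-Cf_0)>0$. This is impossible because $(\Lambda+\mu)f=0$. Thus $v=O(x^{-5/2})$.

Consequently, $V_y(iy)=O(y^{-2})$ and $y^3k(y)\to4\pi^{-1}\int_0^\infty t(1-c)\,dt$ as $y\to\infty$. Comparing the terms of order $y^{-2}$ in \eqref{eq:Pax} and \eqref{eq:P}, we arrive at \eqref{eq:Bm}.
\end{proof}

\section{Nodal lines and uniqueness}

{\bf 3.1.}
Put $r(z)=|z|+y^{-1}$. A function on $\C_+$ will be called \emph{moderate} if it is $O(r^{1/2})$. We need a version of the Phragm\'en--Lindel\"of principle.

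\begin{lemma}\label{PL}
Let $f\ge0$ be continuous, subharmonic and moderate in $\C_+$. If $f$ tends to zero at every point of $\R_*$, then $f=0$.
\end{lemma}

\begin{proof}
The extension of $f$ by zero is subharmonic in $\C\setminus\{0\}$. Averaging it over discs of radius $|z|/2$, we find that $f\le C(|z|^{1/2}+|z|^{-1/2})$. By the maximum principle, $f\le\varepsilon\Re\big((-iz)^{3/4}+(-iz)^{-3/4}\big)$ for every $\varepsilon>0$.
\end{proof}

Nodal domains of a real harmonic function $s$ are the components of the set $\{z\in\C_+:s(z)\ne0\}$. The next assertion will be used twice.

\begin{lemma}\label{nod}
Let $s$ be a real moderate harmonic function in $\C_+$, even in $x$ and of class $C^1$ up to $\R_*$. Suppose that

{\rm(a)} $s(z)\to0$ as $|z|\to\infty$, and $s(iy)=o(y^{-1})$ as $y\to\infty$;

{\rm(b)} $s_y(x)=\nu(x)s(x)$ with $\nu(x)>0$ for all large $x\in\R_+$;

{\rm(c)} $s$ has no nodal domain $\cD\subset Q$ such that $0\notin\overline{\cD}$.

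\noindent Then $s=0$.
\end{lemma}

\begin{proof}
Assume that $s\not\equiv0$. By uniqueness for the Cauchy problem, $s$ cannot vanish identically on $I$, where $s_x=0$. In view of (b), it cannot vanish identically on a half-line $(R,\infty)$ either.

Let $\cD_0$ be a nodal domain meeting $I$. It is symmetric with respect to $I$. Lemma~\ref{PL}, applied to the function equal to $|s|$ in $\cD_0$ and to zero elsewhere, gives a point $x_0\in\partial\cD_0\cap\R_+$ with $s(x_0)\ne0$. Small half-discs centered at $\pm x_0$ lie in $\cD_0$, so these two points are joined by a simple arc $\Gamma_0$ in $\cD_0$.

Choose $x_1>x_0$ such that $s(x_1)\ne0$ and (b) holds for $x\ge x_1$. We may suppose that $s(x_1)>0$. Let $\cD_1$ be the nodal domain adjacent to $x_1$. If $\cD_1\ne\cD_0$, then $\Gamma_0$ separates $\cD_1$ from the origin, and $\cD_1$ meets $I$ by (c). In either case $\cD_1$ is symmetric and contains a simple arc $\Gamma_1$ joining $-x_1$ to $x_1$.

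In the unbounded component of $\C_+\setminus\Gamma_1$ we have $s\ge0$. Otherwise, by (a), $s$ would attain a negative minimum at a real point with $|x|>x_1$, whereas $s_y<0$ at such a point by (b). Thus $s$ is a positive harmonic function in some half-plane $y>R$. Harnack's inequality gives $\liminf_{y\to\infty}ys(iy)>0$, which contradicts (a).
\end{proof}

{\bf 3.2.}
We first reduce the problem to real solutions.

\begin{proposition}\label{phase}
Every solution of \eqref{eq:E} is a real solution multiplied by a constant of modulus one.
\end{proposition}

\begin{proof}
After multiplication by such a constant, the integral of $v$ over $\R$ is real. The bounded function $s=\cP(\Im v)$ then satisfies (a). It satisfies (b) because $s_y=\mu s$ on $\R_*$. It remains to check (c).

Suppose that $s>0$ in a nodal domain $\cD\subset Q$ with $0\notin\overline\cD$; the other sign is treated in the same way. If $z\in\cD$, then $s$ has a zero on the segment $[iy,z]$. Since $s_x=0$ on $I$ and $s_{xx}=O(y^{-2})$, we get $s(z)\le Cx^2y^{-2}$. By \eqref{eq:Xpos}, $s/X\le Cxy^{-3}$ in $\cD$. On the other hand, $X\ge\cP c\ge1/3$ if $x\ge y$ and $|z|$ is large. Hence the ratio $s/X$ tends to zero as $z\in\cD$ approaches $I$ or infinity.

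Its supremum $m>0$ over $\cD$ is therefore attained at a point $z_0\in Q\cup\R_+$, and $s(z_0)>0$. The harmonic function $mX-s$ is non-negative near $z_0$ and vanishes at $z_0$. If $z_0$ is real, its normal derivative $\mu(mX-s)$ vanishes there too. By the strong maximum principle or the Hopf lemma, $s=mX$ identically. This is impossible because $X$ is unbounded. So $s=0$ by Lemma~\ref{nod}.
\end{proof}

{\bf 3.3.}
For real solutions, we identify $u$, $h$ and $W$ with the complex functions $c+iv$, $x+i\kappa x^{-2}$ and $X+iV$. The function $\theta(x)=\arctan(\Delta(x)/x)$ is odd, $|\theta|<\pi/2$, and $u=e^{i\theta}$ on $\R_+$. Since $\theta=O(|x|^{-5/2})$ at infinity, we can define
\begin{equation}
\sigma=\int_0^\infty x\theta(x)\,dx,\qquad \psi(z)=\frac1\pi\int_{-\infty}^\infty\frac{\theta(t)\,dt}{t-z}.
\label{eq:psi}\end{equation}
The first formula is the same as \eqref{eq:S1}. Clearly, $\Im\psi=\cP\theta$ and
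\begin{equation}
\psi(iy)=\frac2\pi\int_0^\infty\frac{t\theta(t)\,dt}{t^2+y^2}.
\label{eq:psiI}\end{equation}
The functions
\[
F=W_y+iW_x,\qquad G=\overline W_y+i\overline W_x
\]
are holomorphic in $\C_+$, purely imaginary on $I$ and bounded by $Cr$. Their product is $P$. On $\R_+$, we have
\begin{equation}
F=qe^{i\theta},\qquad G=pe^{-i\theta},\qquad\text{where}\quad q=\mu-\theta',\quad p=\mu+\theta' .
\label{eq:pq}\end{equation}
By \eqref{eq:inf}, both $p$ and $q$ are positive for large $x$.

\begin{proposition}\label{fact}
For every real solution, we have $|\sigma|\le1$ and
\begin{equation}
B=4\pi^{-2}(1-\sigma^2).
\label{eq:Bs}\end{equation}
The function $\psi$ is moderate, and
\begin{equation}
F=\Big(z-\frac{2(1-\sigma)}{\pi z}\Big)e^{\psi},\qquad G=\Big(z-\frac{2(1+\sigma)}{\pi z}\Big)e^{-\psi}.
\label{eq:FG}\end{equation}
\end{proposition}

\begin{proof}
For $\Delta=0$, a direct calculation gives $F=G=z-2/(\pi z)$. Let $\Delta\not\equiv0$, so that $B<4\pi^{-2}$ by \eqref{eq:Bm}. If $B<0$, then $\theta'^2\ge-P\ge|B|x^{-2}/2$ for small $x>0$, which is incompatible with the boundedness of $\theta$. Hence $B=4\pi^{-2}(1-\sigma_0^2)$ with $\sigma_0\in(0,1]$, and
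\[
P=(z^2-a^2)(z^2-b^2)z^{-2},\qquad a=\sqrt{2(1-\sigma_0)/\pi},\quad b=\sqrt{2(1+\sigma_0)/\pi}.
\]
The functions $F$ and $G$ are locally H\"older continuous with an exponent greater than $1/2$. So exactly one of them vanishes at each positive zero of $P$. The replacement of $\Delta$ by $-\Delta$ interchanges $F$ and $G$ and changes the signs of $\sigma$ and $\psi$. We may therefore suppose that $G(b)=0$.

Put $a_1=a$ if $a>0$ and $F(a)=0$, and put $a_1=0$ otherwise. Let $\alpha=z-a_1^2/z$ and $\beta=P/\alpha$. The function $F/\alpha=\beta/G$ is continuous and has no zeros in $\C_+\cup\R_*$. It is real on $I$. Since $F(iy)=i(X_x+V_y)(iy)$, formula \eqref{eq:Xx} and the estimates in the proof of Lemma~\ref{inf} show that
\begin{equation}
(F/\alpha)(iy)=1+(2/\pi-a_1^2)y^{-2}+O(y^{-3}),\qquad y\to\infty.
\label{eq:Fa}\end{equation}
Thus $F/\alpha=e^{\psi_0}$, where $\psi_0$ is real on $I$. By \eqref{eq:pq} and symmetry, $\Im\psi_0=\theta+2\pi n\sgn x$ on $\R_*$ for some integer $n$.

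The rational functions $\alpha$ and $\beta$ have only real zeros. Hence $e^{\psi_0}=F/\alpha$ and $e^{-\psi_0}=G/\beta$ are bounded by a power of $r$. It follows that $|\Re\psi_0|\le C\ln r$ and $|\psi_0'|\le Cy^{-1}\ln r$. Integrating along the broken line with vertices $i$, $ir(z)$, $x+ir(z)$, $z$, we get $|\psi_0|\le C\ln^2r$. So $\psi_0$ is moderate, and Lemma~\ref{PL} applies to $|\Im\psi_0-\cP(\theta+2\pi n\sgn)|$. It yields
\[
\psi_0=\psi-4n\ln(-iz)+{\rm const}.
\]
Both $\psi_0(iy)$ and $\psi(iy)$ tend to zero as $y\to\infty$, whence $\psi_0=\psi$.

Suppose that $a_1=0$. By \eqref{eq:psiI}, $|\psi(iy)|\le\ln(1/y)+C$ for $y<1$. Then $F(iy)=O(1)$ and $P(iy)=O(y^{-1})$ as $y\to0$, so that $B=0$ and $a=0$. Thus $a_1=a$ in all cases. Finally, $y^2\psi(iy)$ tends to $2\sigma/\pi$ by \eqref{eq:psiI} and to $2\sigma_0/\pi$ by \eqref{eq:Fa}. Therefore $\sigma=\sigma_0$.
\end{proof}

Combining \eqref{eq:pq} and \eqref{eq:FG}, we obtain the first order equation
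\begin{equation}
2\theta'=\Big(x-\frac{2(1+\sigma)}{\pi x}\Big)e^{-\Re\psi}-\Big(x-\frac{2(1-\sigma)}{\pi x}\Big)e^{\Re\psi},\qquad x>0 .
\label{eq:first}\end{equation}
In particular, if $\sigma>0$, then
\begin{equation}
\theta'(x)<0\qquad\text{for}\quad 1-\sigma<\pi x^2/2<1+\sigma .
\label{eq:mon}\end{equation}

\medskip

{\bf 3.4.}
The rational factors in \eqref{eq:FG} depend on $\sigma$ only. This allows us to compare two solutions.

\begin{theorem}\label{uniq}
Two real solutions with the same value of $\sigma$ coincide.
\end{theorem}

\begin{proof}
We label the objects associated with the two solutions by the indices $1,2$ and put
\[
f=(\theta_1-\theta_2)/2,\qquad \zeta=s+i\tau=(\psi_1-\psi_2)/2 .
\]
Then $\tau=\cP f$, $|\tau|<\pi/2$ and $\tau=0$ on $I$. By \eqref{eq:FG},
\begin{equation}
F_1=e^{2\zeta}F_2,\qquad G_2=e^{2\zeta}G_1 .
\label{eq:rat}\end{equation}
The function $s$ is moderate, even in $x$ and of class $C^1$ up to $\R_*$. We shall verify the three conditions of Lemma~\ref{nod}.

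(a) By \eqref{eq:psiI}, $s(iy)=O(y^{-2})$. In the Cauchy integral of $f$, the part where $|t-z|\ge1$ tends to zero as $|z|\to\infty$ by dominated convergence. In the remaining part we subtract $f(x)$ and use the bound $|f(t)-f(x)|\le C\min\{|t-x|,|x|^{-5/2}\}$, which follows from \eqref{eq:inf}. This part also tends to zero.

(b) On $\R_+$, relations \eqref{eq:rat} mean that $q_1=e^{2s}q_2$ and $p_2=e^{2s}p_1$. Hence
\[
s_y=-f'=\tfrac14(q_1-q_2+p_2-p_1)=\tfrac14(q_2+p_1)(e^{2s}-1),
\]
and $q_2+p_1>0$ for large $x$.

(c) Put $K=W_1+\overline{W_2}$ and
\[
Z=\Im K-\tan\tau\,\Re K=V_1-V_2-(X_1+X_2)\tan\tau .
\]
On $\R_+$, we have $K=2\cos((\theta_1+\theta_2)/2)e^{i\tau}$, so that $Z=0$ there.

We claim that $Z\to0$ as $|z|\to\infty$. The integrals of $f(t)$ and $tf(t)$ over $\R$ vanish, the first because $f$ is odd and the second because $\sigma_1=\sigma_2$. Therefore
\[
\tau(z)=\frac1\pi\int_{-\infty}^\infty f(t)\Im\Big(\frac1{t-z}+\frac1z+\frac t{z^2}\Big)dt .
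\]
For $|t|<|z|/2$, the expression in brackets is $O(t^2|z|^{-3})$. For $|t|\ge|z|/2$, we estimate its three terms separately. Since $f=O(|t|^{-5/2})$, this gives $\tau=O(|z|^{-5/2})$. The claim follows because $X_j=O(|z|^2)$ and $V_j\to0$.

Adding relations \eqref{eq:rat}, we see that $K_y+iK_x=e^{2\zeta}(\overline K_y+i\overline K_x)$. At a point where $s=0$, this means that $e^{-i\tau}K_x$ and $e^{-i\tau}K_y$ are real. Consequently,
\begin{equation}
dZ=-\frac{X_1+X_2}{\cos^2\tau}\,d\tau\qquad\text{at all points where } s=0 .
\label{eq:dZ}\end{equation}

Suppose now that $\cD\subset Q$ is a nodal domain with $0\notin\overline\cD$. The zero set of $s$ in $\C_+$ is a locally finite union of analytic arcs, which meet at the zeros of $\zeta'$. Starting from a point of $\partial\cD\cap\C_+$, we follow $\partial\cD$ in both directions. At a zero of $\zeta'$ we continue along the boundary of the same sector, so that $\cD$ always stays on the same side. By the Cauchy--Riemann equations, $\tau$ is strictly monotone along this path. Hence the path never passes twice through a point, and at both ends it leaves every compact subset of $\C_+$. Its limit points belong to $\R_+\cup\{\infty\}$, and so $Z\to0$ at both ends.

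The path meets $I$ at most once, because $\tau=0$ on $I$. At all its other points $X_1+X_2>0$ by \eqref{eq:Xpos}. Thus \eqref{eq:dZ} shows that $Z$ is strictly monotone along the path. This contradiction proves (c).

By Lemma~\ref{nod}, $s=0$. Then $\tau$ is constant, hence zero, and $\theta_1=\theta_2$.
\end{proof}

\section{Existence of solutions}

{\bf 4.1.}
All solutions in this section are real, and we keep the complex notation of subs.~3.3. We first justify the limit $\eta\to0$. The regularity of weak half-harmonic maps is known \cite{Sch,DR,MS}, but inequality \eqref{eq:Xpos} permits a short direct argument, which we include.

\begin{lemma}\label{comp}
Let $u_n$ be real solutions of \eqref{eq:U} with parameters $\eta_n\to0$, $\eta_n\ge0$, and $\kappa_n\to\kappa$. Then a subsequence converges almost everywhere to a solution $u\in C^\infty(\R_*)$ with parameters $0$ and $\kappa$. If all $\eta_n$ are zero, the convergence is locally uniform on $\R_*$.
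\end{lemma}

\begin{proof}
By the Schwarz inequality, $|u_n-\cP_yu_n|^2\le2yE_{\eta_n}$ for $y>\eta_n$, where $E_{\eta_n}$ is computed for $u_n$. For a fixed $y$, the functions $\cP_yu_n$ are bounded and equicontinuous. Hence Lemma~\ref{pic} implies that a subsequence of $u_n$ converges in $L^2_{\rm loc}(\R_*)$ and almost everywhere. The limit satisfies $|u|=1$, $u(-x)=-\overline{u(x)}$ and $\Re u\ge0$ on $\R_+$. By Fatou's lemma, its energy density $E_0$ is locally integrable on $\R_+$.

For real $\varphi\in C_0^\infty(\R_+)$, equation \eqref{eq:U} gives
\[
\frac12\iint_{\R^2} J_{\eta_n}(x-t)\big(\varphi(x)-\varphi(t)\big)\Im\big(u_n(x)\overline{u_n(t)}\big)dxdt=\int_0^\infty\varphi\Im(\bar u_nh_n)\,dx .
\]
We have $|\Im(u_n(x)\overline{u_n(t)})|\le|u_n(x)-u_n(t)|$. So, by the Schwarz inequality and Lemma~\ref{pic}, the region $|x-t|<\delta$ contributes $O(\delta^{1/2})$ uniformly in $n$. We can therefore pass to the limit. The result is $\Im\langle h-\Lambda u,\varphi u\rangle=0$, where the brackets denote the sesquilinear duality between $H^{-1/2}_{\rm loc}$ and $H^{1/2}$.

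Define $W$ by \eqref{eq:W}. It is bounded and of class $H^1$ near each point of $\R_+$, and $W_y=h-\Lambda u$ on $\R_+$. Green's formula with the test function $\Phi W$ shows that
\begin{equation}
\iint_{\C_+}\Im(\overline W\nabla W)\cdot\nabla\Phi\,dxdy=0
\label{eq:weak}\end{equation}
for all real smooth $\Phi$ supported near such a point. Next, for $|x'-x|<y$ we have $J_y(x-t)\le3J_0(x'-t)$, and so
\[
1-|\cP u(z)|^2\le y\int_{-\infty}^\infty J_y(x-t)|u(t)-u(x')|^2dt\le6yE_0(x').
\]
Averaging over $x'$, we bound the left-hand side by $3\int_{x-y}^{x+y}E_0$. Thus $|W|\to1$ as $y\to0$, locally uniformly in $x>0$.

Inequality \eqref{eq:Xpos} still holds, so $W=\rho e^{i\phi}$ in $Q$ with $\rho>0$ and $|\phi|<\pi/2$. The harmonicity of $W$ and \eqref{eq:weak} yield, in the weak sense,
\begin{equation}
\operatorname{div}(\rho^2\nabla\phi)=0,\qquad\nabla^2\rho=\rho|\nabla\phi|^2,\qquad \phi_y|_{y=0}=0,\quad\rho|_{y=0}=1 .
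\label{eq:sys}\end{equation}
After even reflection, the first equation has a continuous positive coefficient. By linear elliptic theory \cite{GM}, $\nabla\phi$ is locally integrable to every power. The second equation then shows that $\nabla\rho$ is H\"older continuous up to $\R_+$. Repeated use of the Schauder estimates gives the smoothness of $\rho$ and $\phi$. Now $W_y=\mu u$ on $\R_+$ with $\mu=\rho_y$, which is \eqref{eq:U}. If $c(x)=0$ for some $x>0$, then $X_y(x)=0$, whereas $X_y(x)\ge x$ by \eqref{eq:Xpos}. Hence $c>0$, and $u$ is a solution.

Finally, let all $\eta_n$ be zero. The Dirichlet integrals of $W_n$ near a point $x_0>0$ are uniformly bounded. By the Courant--Lebesgue lemma, the oscillation of $W_n$ on some half-circle with center $x_0$ and radius in $(\delta,\delta^{1/2})$ is at most $C|\ln\delta|^{-1/2}$. Since $|W_n|=1$ at its ends, the same is true for $\phi_n$ if $\delta$ is small. The maximum principle for \eqref{eq:sys} extends this bound to the half-disc. Thus the functions $u_n$ are equicontinuous.
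\end{proof}

The right-hand side of \eqref{eq:B} makes sense for every bounded function $u$ and every $\kappa$, if $W$ is defined by \eqref{eq:W}. We denote it by $\mathcal B(u,\kappa)$. It is continuous with respect to $\kappa$ and to bounded convergence of $u$ almost everywhere.

\medskip

{\bf 4.2.}
We use Borsuk's theorem in the following form. \emph{Let $\mathcal H$ be a real Banach space, and let $\mathcal O\subset\mathcal H\times\R$ be a bounded open set with $0\in\mathcal O=-\mathcal O$. If $T:\overline{\mathcal O}\to\mathcal H$ is odd and continuous and has a relatively compact range, then $\theta=T(\theta,\kappa)$ for some $(\theta,\kappa)\in\partial\mathcal O$.} Indeed, otherwise the Leray--Schauder degree of the map $(\theta,\kappa)\mapsto(\theta-T(\theta,\kappa),0)$ would be odd \cite[\S8]{De}, although this map omits all points $(0,\varepsilon)$ with $\varepsilon\ne0$.

Let $\mathcal H$ be the real space $L^2(\R_+;(1+x^2)^{-1}dx)$, and let $[\theta]$ be the truncation of $\theta\in\mathcal H$ at the levels $\pm\pi/2$. Put $u_\theta=e^{i[\theta]}$ on $\R_+$ and $u_\theta(-x)=-\overline{u_\theta(x)}$. For $\eta>0$ and $x>0$, define
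\[
\Sigma=\eta(x+i\kappa x^{-2})+\cP_\eta u_\theta,\qquad T_\eta(\theta,\kappa)=\arg\Sigma\in(-\pi/2,\pi/2).
\]
This is legitimate because $\Re\Sigma\ge\eta x$. The map $T_\eta:\mathcal H\times[-1,1]\to\mathcal H$ is odd, and it is continuous by dominated convergence. Its range consists of uniformly bounded and locally equicontinuous functions, so it is relatively compact. If $\theta=T_\eta(\theta,\kappa)$, then $\Sigma=|\Sigma|u_\theta$. This means that $u_\theta$ is a solution of \eqref{eq:U} with $\mu=(|\Sigma|-1)/\eta$.

\begin{theorem}\label{exist}
For every $\sigma\in[-1,1]$, equation \eqref{eq:E} has a real solution satisfying \eqref{eq:S1}. For $\sigma=1$, it is positive on $\R_*$.
\end{theorem}

\begin{proof}
The case $\sigma=0$ is trivial. In view of \eqref{eq:Bs} and the symmetry $\Delta\mapsto-\Delta$, it suffices to find a solution with any prescribed value $B=B_0\in[0,4\pi^{-2})$.

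Let $B_0>0$. Choose $R$ greater than the norm in $\mathcal H$ of the constant $\pi/2$, and put
\[
\mathcal O=\{(\theta,\kappa):\ \|\theta\|<R,\ |\kappa|<1,\ \mathcal B(u_\theta,\kappa)>B_0\}.
\]
This set is open and symmetric. It contains zero because $B=4\pi^{-2}$ for the normal state. By Borsuk's theorem with $\eta_n=1/n$, there are solutions $u_n$ of \eqref{eq:U} such that $\mathcal B(u_n,\kappa_n)\ge B_0$ and
\[
\text{either}\quad|\kappa_n|=1\quad\text{or}\quad\mathcal B(u_n,\kappa_n)=B_0 .
\]
By Lemma~\ref{comp}, a subsequence converges to a solution with $\eta=0$, some $\kappa$, and $B\ge B_0>0$. According to Theorem~\ref{hopf}, this is possible only if $\kappa=0$. Hence the second alternative holds for large $n$ in the subsequence, and $B=B_0$.

Let $B_0=0$. For $\kappa>0$, the map $T_\eta(\cdot,\kappa)$ preserves the closed convex set $\{0\le\theta\le\pi/2\}$, and it has a fixed point there by Schauder's theorem. Letting $\eta\to0$, we obtain a solution with $v\ge0$, for which $B\le0$ by Theorem~\ref{hopf}. We now let $\kappa\to0$ and use Lemma~\ref{comp} once more. This gives a non-negative solution of \eqref{eq:E} with $B\le0$. By Proposition~\ref{fact}, $B=0$ and $\sigma=1$. At a zero of $v$ we would have $\Lambda v<0$, in contradiction with $\Lambda v=-\mu v$. Thus $v>0$.
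\end{proof}

\section{The family of solutions}

{\bf 5.1.}
By Theorems~\ref{uniq} and \ref{exist}, each $\sigma\in[-1,1]$ determines a unique real solution $\Delta_\sigma=x\tan\theta_\sigma$. Clearly, $\Delta_{-\sigma}=-\Delta_\sigma$.

\begin{lemma}\label{cont}
If $\sigma_n\to\sigma$, then $\Delta_{\sigma_n}\to\Delta_\sigma$ locally uniformly on $\R_*$.
\end{lemma}

\begin{proof}
We may suppose that $\sigma\ge0$. By Lemma~\ref{comp}, every subsequence of $\theta_{\sigma_n}$ has a locally uniformly convergent subsequence. Its limit is a solution with $B=4\pi^{-2}(1-\sigma^2)$, that is, $\theta_\sigma$ or $-\theta_\sigma$. For $\sigma>0$, the second possibility is excluded by \eqref{eq:mon}.
\end{proof}

{\bf 5.2.}
It remains to describe the solutions near zero. We use the relation
\begin{equation}
B=\lim_{y\to0}y^2\big(X_x(iy)^2-V_y(iy)^2\big),
\label{eq:B0}\end{equation}
which follows from \eqref{eq:Pax} and \eqref{eq:P}.

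\begin{proposition}\label{gr}
The function $\Delta_1$ extends to a smooth function on $\R$, and $0<\Delta_1(0)\le\sqrt\pi/2$.
\end{proposition}

\begin{proof}
By \eqref{eq:mon}, the positive function $\theta_1$ has a limit $\theta_*\ge0$ as $x\to+0$. Then $yX_x(iy)\to2\pi^{-1}\cos\theta_*$ and $yV_y(iy)\to0$ as $y\to0$. Since $B=0$, relation \eqref{eq:B0} gives $\theta_*=\pi/2$. Thus $u$ is continuous at zero, and $W=\rho e^{i\phi}$ with continuous $\rho>0$ and $\phi$ in a closed half-disc centered at the origin.

After even reflection, $\phi$ is a bounded solution of the first equation \eqref{eq:sys} in a punctured disc. A point has zero capacity, so this singularity is removable. The regularity argument of Lemma~\ref{comp} now shows that $u$ is smooth at zero. By \eqref{eq:Pax} and \eqref{eq:P}, $\phi_x(0)^2\ge4/\pi$. Hence $\Delta_1=x\tan\phi$ is smooth, and $\Delta_1(0)=|\phi_x(0)|^{-1}$.
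\end{proof}

\begin{proposition}\label{osc}
Let $0<|\sigma|<1$. Then $\Delta_\sigma$ takes both signs on every interval $(0,\delta)$, and
\begin{equation}
|\Delta_\sigma(x)|\le\frac{\pi^2|x|}{2\sqrt{1-\sigma^2}}.
\label{eq:lin}\end{equation}
\end{proposition}

\begin{proof}
As $y\to0$, both $F(iy)$ and $G(iy)$ are $O(y^{-1})$. By \eqref{eq:FG}, $\psi(iy)$ remains bounded. If $\theta$ did not change sign on $(0,\delta)$, then \eqref{eq:psiI} and monotone convergence would give $\int_0^\infty|\theta(t)|t^{-1}dt<\infty$. By dominated convergence, $yk(y)\to0$ and $yV_y(iy)\to0$ as $y\to0$. Then $B=4\pi^{-2}$ by \eqref{eq:Xx} and \eqref{eq:B0}, which is false for $\sigma\ne0$.

Let us prove \eqref{eq:lin}. Since $2\sqrt B\le4/\pi$, we have $X_x(iy)\ge\sqrt{-P(iy)}\ge y+\sqrt B/y$. Using this bound in \eqref{eq:Xx} at the point $i|z|$, we find that
\[
\cP c(z)=\frac{4xy}\pi\int_0^\infty\frac{t\,c(t)\,dt}{(t^2+|z|^2)^2-4x^2t^2}\ge\sqrt B\,\frac{xy}{|z|^2},\qquad z\in Q .
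\]
By \eqref{eq:mu}, $\Lambda c=x-\mu c\ge0$ on $\R_+$. Hence $\cP c(x+i|y|)$ is superharmonic in the right half-plane. Its value $c(x_0)$ at a point $x_0>0$ is not less than its mean over the circle $|z-x_0|=x_0$. On this circle, $\arg z$ is uniformly distributed in $(-\pi/2,\pi/2)$. Thus $c(x_0)\ge\sqrt B/\pi$, and it remains to use the inequality $|\Delta|\le x/c$ for $x>0$.
\end{proof}

{\bf 5.3.}
Formulas \eqref{eq:Bm} and \eqref{eq:Bs} together give the sum rule \eqref{eq:S2}. We now return to an arbitrary $g$ and combine Propositions~\ref{phase}, \ref{fact}, \ref{gr}, \ref{osc}, Theorems~\ref{uniq}, \ref{exist} and Lemma~\ref{cont}.

\begin{theorem}\label{main}
Let $g>0$.

$1^0$ For every $\sigma\in[-1,1]$, equation \eqref{eq:E} has exactly one real solution $\Delta_\sigma$ satisfying \eqref{eq:S1}. This solution also satisfies \eqref{eq:S2}.

$2^0$ The map $\sigma e^{i\chi}\mapsto e^{i\chi}\Delta_\sigma$ is a homeomorphism of the closed unit disc onto the set of all solutions of \eqref{eq:E}, endowed with the topology of locally uniform convergence on $\R\setminus\{0\}$.

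$3^0$ We have $\Delta_0=0$. The function $\Delta_1$ is smooth and positive on $\R$, and $\Delta_1(0)\le\pi g/\sqrt8$.

$4^0$ If $0<|\sigma|<1$, then $\Delta_\sigma$ satisfies \eqref{eq:lin} and changes sign infinitely many times in every neighborhood of zero.
\end{theorem}

In particular, $\pm\Delta_1$ are the only non-trivial real solutions with finitely many changes of sign.

\begin{remark}
For $\kappa=0$ and $\eta>0$, equation \eqref{eq:U} is the Eliashberg equation with phonon frequency $\eta$. By Lemma~\ref{comp} and Theorem~\ref{main}, every sequence of its real solutions with $\eta\to0$ has a subsequence converging almost everywhere to one of the functions $\Delta_\sigma$. We do not claim that every $\Delta_\sigma$ arises in this way.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} A. Abanov and A. V. Chubukov, Interplay between superconductivity and non-Fermi liquid at a quantum critical point in a metal. I, Phys. Rev. B {\bf 102} (2020), 024524.

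\bibitem{AC2} A. Abanov and A. V. Chubukov, Non-BCS pairing by a singular dynamical interaction, arXiv:2606.21731.

\bibitem{AD} P. B. Allen and R. C. Dynes, Transition temperature of strong-coupled superconductors reanalyzed, Phys. Rev. B {\bf 12} (1975), 905--922.

\bibitem{Co} R. Combescot, Strong-coupling limit of Eliashberg theory, Phys. Rev. B {\bf 51} (1995), 11625--11634.

\bibitem{Cr} G. D. Crapper, An exact solution for progressive capillary waves of arbitrary amplitude, J. Fluid Mech. {\bf 2} (1957), 532--540.

\bibitem{DR} F. Da Lio and T. Rivi\`ere, Three-term commutator estimates and the regularity of $1/2$-harmonic maps into spheres, Anal. PDE {\bf 4} (2011), 149--190.

\bibitem{De} K. Deimling, {\it Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{El} G. M. Eliashberg, Interactions between electrons and lattice vibrations in a superconductor, Sov. Phys. JETP {\bf 11} (1960), 696--702.

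\bibitem{GM} M. Giaquinta and L. Martinazzi, {\it An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.

\bibitem{KAY} M. K.-H. Kiessling, B. L. Altshuler and E. A. Yuzbashyan, Bounds on $T_c$ in the Eliashberg theory of superconductivity. I: The $\gamma$-model, J. Stat. Phys. {\bf 192} (2025), 69.

\bibitem{KKR} N. Korevaar, R. Kusner and J. Ratzkin, On the nondegeneracy of constant mean curvature surfaces, Geom. Funct. Anal. {\bf 16} (2006), 891--923.

\bibitem{MC} F. Marsiglio and J. P. Carbotte, Gap function and density of states in the strong-coupling limit for an electron-boson system, Phys. Rev. B {\bf 43} (1991), 5355--5363.

\bibitem{MS} V. Millot and Y. Sire, On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres, Arch. Ration. Mech. Anal. {\bf 215} (2015), 125--210.

\bibitem{Re} D. Rens, Hidden convexity of the Eliashberg condensation energy: existence, uniqueness and continuity of the superconducting state, arXiv:2611.21773.

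\bibitem{Sch} C. Scheven, Partial regularity for stationary harmonic maps at a free boundary, Math. Z. {\bf 253} (2006), 135--157.

\bibitem{WZAC} Y.-M. Wu, S.-S. Zhang, A. Abanov and A. V. Chubukov, Interplay between superconductivity and non-Fermi liquid behavior at a quantum critical point in a metal. V. The $\gamma$ model and its phase diagram: the case $\gamma=2$, Phys. Rev. B {\bf 103} (2021), 184508; arXiv:2102.04444.

\bibitem{YA} E. A. Yuzbashyan and B. L. Altshuler, Migdal--Eliashberg theory as a classical spin chain, Phys. Rev. B {\bf 106} (2022), 014512.

\bibitem{YKA} E. A. Yuzbashyan, M. K.-H. Kiessling and B. L. Altshuler, Superconductivity near a quantum critical point in the extreme retardation regime, Phys. Rev. B {\bf 106} (2022), 064502.

\bibitem{ZWAC} S.-S. Zhang, Y.-M. Wu, A. Abanov and A. V. Chubukov, Superconductivity out of a non-Fermi liquid: free energy analysis, Phys. Rev. B {\bf 106} (2022), 144513.

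\end{thebibliography}

\end{document}
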